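\documentclass[aps,prc,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\M}{{\cal M}}
\newcommand{\Sph}{{\cal S}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}\ }

\begin{document}
\title{A topological method for the determination of the $P$-parity of the
$\Theta^+$ pentaquark in $pp$ collisions at any energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parity of the $\Theta^+$ can be found from $p+p\to\pi^++\Lambda+\Theta^+$
at a single, arbitrary energy and for any spin, including $1/2$, with no
restriction on the partial waves and no polarimeter for the decay nucleon.
For events in the plane normal to the beam, three combinations of spin
observables form a vector field on two joined copies of the Dalitz plot. Its
degree is $0$ for positive parity and $1$ for negative parity. With an
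unpolarized target, the inequality $D_{zz}>|A_z|$ over the Dalitz plot of these
events proves positive parity. For spin $1/2$, no such test exists in the binary
reactions.
\end{abstract}
\maketitle

In 2004, Rekalo and Tomasi-Gustafsson \cite{RT} related the parity $P$ of a
spin-$1/2$ $\Theta^+$ to two observables of $NN$ collisions at threshold: the
spin correlation $A_{yy}$ and the polarization transfer $D_{yy}$ to the hyperon.
They adapted a test of the kaon parity due to Pak and Rekalo \cite{PR}. The
selection rule for polarized protons had been pointed out by Thomas, Hicks and
Hosaka \cite{THH} and developed in Ref.~\cite{Ha1}. These tests were soon extended
to arbitrary spin \cite{Uz,RT2}, still for an S-wave final state. Hanhart
{\it et al.} \cite{Ha2} replaced S-wave dominance by the threshold law of the
triplet cross section, which must be measured at two or more low energies.
Tests based on Bohr's reflection theorem \cite{Bohr} hold at every energy
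\cite{NL}, but they use the polarization of the baryon under study. For a
spin-$1/2$ state decaying into $KN$, this calls for a nucleon polarimeter.
What prevents one from giving up both the threshold region and the polarimeter
is the Minami ambiguity \cite{Mi}. Parity ambiguities with unobserved final spins
are also known for three-body final states \cite{CH}.

We show that this ambiguity disappears when two identical nucleons produce
three particles. The transformation that would reverse the parity cannot be made
continuous on the phase space, and the obstruction is a measurable integer $N$,
with $P=1-2N$. To our knowledge, this is the first model-independent test for
spin $1/2$ that needs neither threshold behavior nor the $\Theta^+$ polarization.

We consider the three reactions of Ref.~\cite{RT},
\begin{eqnarray}
n+p&\to&\Lambda+\Theta^+,\label{r1}\\
p+p&\to&\Sigma^++\Theta^+,\label{r2}\\
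p+p&\to&\pi^++\Lambda+\Theta^+,\label{r3}
\end{eqnarray}
at a fixed energy anywhere above threshold. Let $\vec k$ be the beam momentum in
the CM system and $X$ the set of final momenta. All spins are defined by
rotation-free boosts from this system and are quantized along the same axis
$z\parallel\vec k$. The matrix $\M(\vec k,X)$ maps the two nucleon spins to the
spins of the hyperon and the $\Theta^+$. Rotation invariance, parity conservation
and the generalized Pauli principle give
\begin{eqnarray}
\M(R\vec k,RX)&=&U_f(R)\,\M(\vec k,X)\,U_i(R)^\dagger,\label{rot}\\
\M(-\vec k,-X)&=&\eta\,\M(\vec k,X),\label{par}\\
\M(-\vec k,X)&=&(-1)^I\,\M(\vec k,X)\,E.\label{pauli}
\end{eqnarray}
Here $U_{i,f}$ are the spin rotation matrices, and $E$ equals $+1$ on the initial
triplet and $-1$ on the singlet. The isospin is $I=0$ in reaction (\ref{r1}), for an
isoscalar $\Theta^+$, and $I=1$ in the other two. The product of intrinsic
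parities is $\eta=P$ in reactions (\ref{r1}) and (\ref{r2}), and $\eta=-P$ in (\ref{r3}).

Our only further assumption is that the strong amplitude $\M$ is continuous in $X$
on the closed phase space. Cusps at the opening of other channels are allowed.
A continuous matrix obeying Eqs.~(\ref{rot})--(\ref{pauli}) will be called
admissible.

Let $J$ be the spin of the $\Theta^+$. In the decay $\Theta^+\to KN$, summed over the
nucleon spin, only the projections $\pm1/2$ on the decay axis contribute, and they
do so incoherently and with equal weights. For $J=1/2$ the decay is therefore
isotropic, and all decays are used. For $J\ge3/2$ we select decays along $z$ in the
$\Theta^+$ rest frame, and $\M$ then stands for the rows with $\Theta^+$ spin
projection $\mu=\pm1/2$. This selection can be made without knowing $J$.

We first define the polarization observables,
\begin{equation}
Z=\Tr\M\M^\dagger,\qquad
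Z\,O_{ijk}=\Tr\big[\M\,(\sigma_i\otimes\sigma_j)\,\M^\dagger\,\sigma^Y_k\big],
\qquad i,j,k\in\{0,x,y,z\},
\label{obs}
\end{equation}
where $\sigma_0=1$ and the indices refer to the beam, the target and the hyperon $Y$.
For nucleon polarizations $\vec\xi_1$ and $\vec\xi_2$, the event rate is proportional to
$Z\sum O_{ijk}\,\xi_{1i}\,\xi_{2j}\,(\alpha\vec e\,)_k$. Here $\vec e$ is the direction of
the proton from the hyperon decay, $\alpha$ is the decay asymmetry, and all
components with index $0$ equal one. For $J=1/2$, Eq.~(\ref{obs}) contains
everything that can be measured without a polarimeter. We write
$A_{ij}=O_{ij0}$, $D_{ik}=O_{i0k}$, $A_z=O_{z00}$ and $Q_z=O_{00z}$.

\head{$n+p\to\Lambda+\Theta^+$ and $p+p\to\Sigma^++\Theta^+$.}
Take $J=1/2$, let $\hat p_\Theta$ be the direction of the $\Theta^+$, and put
\begin{equation}
\M'=(\vec\sigma^{\,\Theta}\cdot\hat p_\Theta)\,\M .
\label{minami}
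\end{equation}
The prefactor is continuous, covariant under rotations, independent of $\vec k$ and odd
in $X$. Thus $\M'$ is admissible for the opposite parity. The prefactor is also
unitary and acts only on the $\Theta^+$ spin, so all the quantities (\ref{obs}) are
unchanged. This is Minami's argument \cite{Mi}. It shows that in the binary
reactions some information on the partial waves, or on the energy dependence,
is indispensable.

In reaction (\ref{r3}), the transformation (\ref{minami}) is discontinuous at the events
in which the $\Theta^+$ is at rest. We now show that no other transformation
can replace it.

\head{$p+p\to\pi^++\Lambda+\Theta^+$: spin structure.}
Denote the initial triplet states by $t_+,t_0,t_-$ and the singlet by $s$, with
$t_0,s=(\up\dn\pm\dn\up)/\sqrt2$. Let $F(X)$ be the amplitude from one of them,
with spin projection $m$, to the projections $\lambda$ of the $\Lambda$ and $\mu$ of the
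$\Theta^+$. A rotation $R_\phi$ about the beam gives
\begin{equation}
F(R_\phi X)=e^{i\ell\phi}F(X),\qquad \ell=m-\lambda-\mu ,
\label{charge}
\end{equation}
while Eqs.~(\ref{par}) and (\ref{pauli}) together give
\begin{equation}
F(-X)=P\,F(X)\ \ \mbox{(triplet)},\qquad F(-X)=-P\,F(X)\ \ \mbox{(singlet)}.
\label{inv}
\end{equation}
At threshold $F$ does not depend on $X$, and Eq.~(\ref{inv}) is the known selection rule.

Call an event {\it transverse} if its three final momenta are perpendicular to the
beam. For such an event $R_\pi X=-X$. Hence $F$ vanishes unless $(-1)^\ell=P$ for the
triplet, or $(-1)^\ell=-P$ for the singlet. This is Bohr's rule for the plane normal
to the beam, which is a symmetry plane because the protons are identical. It leaves
just one value of $\mu$ for each initial state and each $\lambda$:
\begin{equation}
\begin{array}{c|c|cc|cc}
 & & \multicolumn{2}{c|}{P=+1} & \multicolumn{2}{c}{P=-1}\\
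\mbox{amplitude} & \mbox{transition} & \mu & \ell & \mu & \ell\\ \hline
a & t_+\to\Lambda\!\up & +1/2 & 0 & -1/2 & 1\\
b & t_0\to\Lambda\!\dn & +1/2 & 0 & -1/2 & 1\\
c & t_-\to\Lambda\!\up & +1/2 & -2 & -1/2 & -1\\
d & s\to\Lambda\!\dn & -1/2 & 1 & +1/2 & 0
\end{array}
\label{table}
\end{equation}
The other four amplitudes, $a',b',c',d'$, have $m$, $\lambda$, $\mu$ and $\ell$ reversed.
The reflection $y\to-y$ expresses them, up to signs, through $a,b,c,d$ at the
mirror event.

Write the momenta of the $\Lambda$ and the pion in a transverse event as complex
numbers, $p=p_x+ip_y$ and $q=q_x+iq_y$. The total energy
$$
\sqrt{m_\Lambda^2+|p|^2}+\sqrt{m_\pi^2+|q|^2}+\sqrt{m_\Theta^2+|p+q|^2}
$$
increases strictly along every ray from the origin of $\mathbb C^2$. Each ray therefore
contains exactly one event of the given energy, and we may label events by the points
of the sphere $|p|^2+|q|^2=1$. The rotation $R_\phi$ multiplies $(p,q)$ by $e^{i\phi}$.
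Up to this rotation, an event is fixed by
\begin{equation}
\zeta=\zeta_1+i\zeta_2=q/p\ \in\ \Sph=\mathbb C\cup\{\infty\}.
\end{equation}
The points $\zeta$ and $\zeta^*$ are mirror events with the same three energies, and real
$\zeta$ describes collinear events. So the sphere $\Sph$ consists of two copies of the
Dalitz plot, one for each sign of $(\vec p\times\vec q)\cdot\vec k$, joined along their
boundary. This is the Hopf fibration, familiar from the planar three-body
problem \cite{Iwai}.

We shall use the disc of events
\begin{equation}
X(r,\phi)=(\cos r,\ e^{i\phi}\sin r),\qquad 0\le r\le\pi/2,\qquad \zeta=e^{i\phi}\tan r .
\label{disc}
\end{equation}
Its interior covers every finite $\zeta$ once. Its boundary, which lies over
$\zeta=\infty$, consists of the rotated copies of the single event $X_\infty=(0,1)$.
By Eq.~(\ref{charge}), every amplitude satisfies
\begin{equation}
F=e^{i\ell\phi}F(X_\infty)\quad\mbox{on the boundary of the disc.}
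\label{bdry}
\end{equation}

\head{$p+p\to\pi^++\Lambda+\Theta^+$: polarized beam and target.}
For any event, form the two-component column
$\psi_\mu=\big(F(t_+\to\up,\mu),\,F(t_0\to\dn,\mu)\big)^T$ and the real vector
\begin{equation}
\vec n=\sum_{\mu=\pm1/2}\psi_\mu^\dagger\,\vec\tau\,\psi_\mu ,
\label{ndef}
\end{equation}
where $\vec\tau$ are Pauli matrices acting on the two components. The $\Theta^+$ spin is
summed over, so $\vec n$ is measurable. To express it through Eq.~(\ref{obs}), put
$\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ and $\Pi=(1+\sigma_z)/2$, and use
$$
|t_+\rangle\langle t_+|=\Pi\otimes\Pi,\qquad
|t_0\rangle\langle t_+|=\frac{\sigma_-\otimes\Pi+\Pi\otimes\sigma_-}{\sqrt2},\qquad
|t_0\rangle\langle t_0|=\frac{1+\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y
-\sigma_z\otimes\sigma_z}{4}.
$$
With $\bar O_{ijk}=(O_{ijk}+O_{jik})/2$, the result is
\begin{eqnarray}
n_1+in_2&=&\frac{Z}{2\sqrt2}\sum_{j=0,z}
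\big[\bar O_{xjx}+\bar O_{yjy}+i(\bar O_{xjy}-\bar O_{yjx})\big],\label{n12}\\
n_3&=&\frac Z8\big[2(\bar O_{z00}+\bar O_{z0z}+A_{zz}+Q_z)
-A_{xx}-A_{yy}+O_{xxz}+O_{yyz}\big].\label{n3}
\end{eqnarray}
Both components of $\psi_\mu$ have the same $\ell$. Therefore $\vec n$ is invariant under
rotations about the beam, and the data can be summed over the azimuth of the event.

For transverse events only $\mu=P/2$ contributes to Eq.~(\ref{ndef}), and
\begin{equation}
\vec n=\psi^\dagger\vec\tau\,\psi,\qquad \psi=(a,b)^T,\qquad
|\vec n|=|a|^2+|b|^2,\qquad \ell=\frac{1-P}{2}.
\end{equation}
Suppose that $\vec n$ has no zero on $\Sph$, a condition that can be checked on the data.
Then $\hat n=\vec n/|\vec n|$ maps $\Sph$ continuously to the unit sphere. Let $N$ be
the degree of this map. For a smooth field it is
\begin{equation}
N=\frac1{4\pi}\int\hat n\cdot\Big(\frac{\partial\hat n}{\partial\zeta_1}\times
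\frac{\partial\hat n}{\partial\zeta_2}\Big)\,d\zeta_1\,d\zeta_2 .
\label{deg}
\end{equation}
The degree is unchanged by a perturbation $\delta\vec n$ such that
\begin{equation}
|\delta\vec n|<|\vec n|\quad\mbox{everywhere on }\Sph ,
\label{stab}
\end{equation}
since $\vec n+t\,\delta\vec n$ does not vanish for $0\le t\le1$.

Let us calculate $N$. We may take $\psi$ smooth. Indeed, a continuous $\psi$ can be
approximated uniformly by a smooth function, the average of
$e^{-i\ell\phi}\psi(R_\phi X)$ over $\phi$ restores Eq.~(\ref{charge}), and
Eq.~(\ref{stab}) applies. The unit column $u=\psi/|\psi|$ is then smooth on the closed
disc (\ref{disc}). Writing
$u=e^{i\chi}(\cos\frac\vartheta2,\,e^{i\varphi}\sin\frac\vartheta2)^T$, where $\vartheta$ and
$\varphi$ are the polar angles of $\hat n$, one obtains the standard relation \cite{Berry}
$$
-i\,u^\dagger du=d\chi+\sin^2\frac\vartheta2\,d\varphi,\qquad
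d(-i\,u^\dagger du)=\frac12\sin\vartheta\,d\vartheta\wedge d\varphi .
$$
The last form is one half of the integrand in Eq.~(\ref{deg}). On the boundary of the
disc, Eq.~(\ref{bdry}) gives $-iu^\dagger du=\ell\,d\phi$. By Stokes' theorem,
$$
N=\frac1{2\pi}\oint(-i\,u^\dagger du)=\ell .
$$
We arrive at our main result, valid for every energy, every spin $J$ and every
admissible amplitude with $\vec n\ne0$ on $\Sph$:
\begin{equation}
\boxed{\ N=0\ \mbox{ if }P(\Theta^+)=+1,\qquad N=1\ \mbox{ if }P(\Theta^+)=-1.\ }
\label{main}
\end{equation}
Physically, $N$ measures the orbital projection $\ell$, and through it the spin
projection $\mu=1/2-\ell$ of the $\Theta^+$. It thus does the work of the polarimeter.

The condition $\vec n\neq0$ is generic. For $\vec k$ along $z$,
Eqs.~(\ref{rot})--(\ref{pauli}) are equivalent to Eqs.~(\ref{charge}) and (\ref{inv})
together with the reflection $y\to-y$, which merely fixes the amplitudes with reversed
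spins. One may therefore add to $\psi$ any constant column if $P=+1$, and any term
$C\,(p,q)^T$ with a constant $2\times2$ matrix $C$ if $P=-1$. At a given point of $\Sph$,
the equation $\psi=0$ imposes four independent real linear conditions on these
constants, whereas $\Sph$ has dimension two. For smooth $\psi$, the constants that produce
a zero consequently form a set of measure zero. Since the absence of zeros is stable,
it holds on an open dense set of admissible amplitudes of either parity.

There is also a test that uses cross sections alone and does not require $\vec n\ne0$.
If $F(X_\infty)\ne0$, Eq.~(\ref{bdry}) says that $F$ winds $\ell$ times around zero along
the boundary of the disc. A continuous function without zeros on a disc has winding
number zero. Hence {\it every amplitude with $\ell\ne0$ vanishes somewhere on $\Sph$}.
If all its zeros are simple, each contributes $\pm1$ to the winding number, and their
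number equals $\ell$ modulo two. (A zero at $\zeta=\infty$ is first moved away by a unitary
change of the variables $p,q$.) From Eq.~(\ref{table}) we obtain
\begin{equation}
\begin{array}{ll}
\sigma(s\to\Lambda\!\dn)\ \mbox{has a zero on }\Sph & \mbox{if }P(\Theta^+)=+1,\\[1mm]
\sigma(t_+\to\Lambda\!\up)\ \mbox{and}\ \sigma(t_0\to\Lambda\!\dn)\ \mbox{each have a zero on }\Sph
\quad & \mbox{if }P(\Theta^+)=-1.
\end{array}
\label{zeros}
\end{equation}
For simple zeros, each of these cross sections has an odd number of zeros for the
stated parity and an even number for the other. In particular, the zeros of
$\sigma(t_+\to\Lambda\!\up)$ give $P$ with longitudinal polarizations only.

At threshold, the cross sections in Eq.~(\ref{zeros}) vanish identically. The equation
shows what remains of that selection rule at any energy. Unlike the Dalitz-plot zeros
of Zemach \cite{Ze}, these zeros are not tied to symmetric configurations. Their
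positions depend on the dynamics, but their existence does not.

\head{$p+p\to\pi^++\Lambda+\Theta^+$: unpolarized target.}
Let $w_{\epsilon\epsilon'}$ be the sum of $|F|^2$ over the target and $\Theta^+$ spins, for beam
and $\Lambda$ spin projections of signs $\epsilon$ and $\epsilon'$:
$$
w_{\epsilon\epsilon'}=\frac Z4\,(1+\epsilon A_z+\epsilon'Q_z+\epsilon\epsilon'D_{zz}).
$$
We assume $Z>0$ on $\Sph$, so that the asymmetries are defined. For the same $\Lambda$ spin,
$t_0$ and $s$ lead to opposite values of $\mu$ and do not interfere. Therefore
\begin{equation}
w_{++}=|a|^2+\frac{|b'|^2+|d'|^2}2,\qquad
w_{-+}=|c|^2+\frac{|b'|^2+|d'|^2}2,\qquad
w_{--}=|a'|^2+\frac{|b|^2+|d|^2}2 .
\label{w}
\end{equation}
The difference of the first two, and the trace
$\Gamma=\Tr[\M(\sigma_+\otimes1)\M^\dagger\sigma_-^Y]$, give
\begin{eqnarray}
\frac Z2\,(A_z+D_{zz})&=&|a|^2-|c|^2,\label{long}\\
\Gamma=\frac Z4\,\big[D_{xx}+D_{yy}+i(D_{yx}-D_{xy})\big]&=&\frac{ab^*+b'a'^*}{\sqrt2}.
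\label{trans}
\end{eqnarray}

If $P=-1$, each of $a$, $b$ and $c$ has $\ell\ne0$ and hence a zero. The right-hand side of
Eq.~(\ref{long}) is nonpositive at a zero of $a$ and nonnegative at a zero of $c$. Since
$\Sph$ is connected, it vanishes somewhere. At a zero of $b$, Eqs.~(\ref{w}) and
(\ref{trans}) give $|\Gamma|^2=|b'|^2|a'|^2/2\le w_{-+}w_{--}$. So, if $P(\Theta^+)=-1$,
each of the relations
\begin{equation}
A_z+D_{zz}=0,\qquad
(D_{xx}+D_{yy})^2+(D_{xy}-D_{yx})^2\le(1-A_z)^2-(Q_z-D_{zz})^2
\label{neg}
\end{equation}
holds at some point of $\Sph$. Under $\zeta\to\zeta^*$, $A_z$ changes sign, while $D_{zz}$ and
$D_{xx}+D_{yy}$ do not. It follows that either of the inequalities
\begin{equation}
D_{zz}>|A_z|,\qquad |D_{xx}+D_{yy}|>1+|A_z| ,
\label{crit}
\end{equation}
{\it if it holds over the whole Dalitz plot of transverse events, proves
$P(\Theta^+)=+1$}. The example given below satisfies both, and so do all amplitudes close
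enough to it. Like the threshold condition $D\neq0$ that it extends, this criterion
is one-sided: its failure does not prove negative parity.

For $J=1/2$, neither the analysis of the $\Lambda$ spin nor the initial polarization can be
dropped. If the $\Lambda$ spin is not analyzed, only $\M^\dagger\M$ is measured. The matrix
$$
V=\frac{\vec\sigma^{\,Y}\cdot\vec p+i\,\vec\sigma^{\,\Theta}\cdot\vec q}{\sqrt{\vec p^{\,2}+\vec q^{\,2}}}
$$
is unitary, because its two terms commute. It is also continuous, covariant and odd on
the whole phase space. Thus $V\M$ is admissible for the opposite parity and gives the same
data.

If neither proton is polarized, only the $2\times2$ matrix $\rho={\rm Tr}_\Theta\,\M\M^\dagger$
is measured. It is covariant under rotations and even in both $\vec k$ and $X$. Let $\M_0$ be
the threshold amplitude leading to the $\Lambda\Theta^+$ singlet, from $t_0$ for $P=+1$ or
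from $s$ for $P=-1$, normalized by ${\rm Tr}_\Theta\,\M_0\M_0^\dagger=1$. For either parity,
$(\rho^{1/2}\otimes1)\M_0$ is admissible and reproduces $\rho$.

\medskip
This settles when reactions (\ref{r1})--(\ref{r3}) can decide the parity of a spin-$1/2$
$\Theta^+$ at one energy, without a polarimeter or an assumption on the partial waves. One
needs reaction (\ref{r3}), the $\Lambda$ polarization and at least one polarized proton. With
one polarized proton, Eq.~(\ref{crit}) is decisive on an open set of positive-parity
amplitudes. With two, Eq.~(\ref{main}) is decisive for generic amplitudes of both parities.

Let us illustrate the result with the lowest partial waves, for $J=1/2$. If $P=+1$, the S wave
gives $a=\sqrt2f_2$, $b=f_1$ and $c=d=0$, up to a common factor, where $f_{1,2}$ are the
triplet amplitudes of Ref.~\cite{RT}. The vector $\vec n$ is constant, so $N=0$. Moreover
$A_z=Q_z=0$ and
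$$
D_{zz}=\frac{2|f_2|^2}{|f_1|^2+2|f_2|^2},\qquad
D_{xx}=D_{yy}=\frac{2\,{\rm Re}\,f_1f_2^*}{|f_1|^2+2|f_2|^2}.
$$
The first inequality (\ref{crit}) holds whenever $f_2\ne0$. If, only as an example, one
borrows the relation $f_1=-f_2$ found in Ref.~\cite{RT} for $K$ exchange in the binary
reactions, the two inequalities read $2/3>0$ and $4/3>1$.

If $P=-1$, the amplitudes start with P waves, $a=a_1p+a_2q$ and $b=b_1p+b_2q$. Then $a$ has
one zero, at $\zeta=-a_1/a_2$, and
$$
\frac ba=\frac{b_1+b_2\zeta}{a_1+a_2\zeta}
$$
covers the sphere exactly once if $a_1b_2\neq a_2b_1$. Higher waves and final state
interactions deform these two patterns, but Eq.~(\ref{main}) shows that they cannot turn one
into the other.

The test also tolerates a coherent background. At fixed $KN$ mass, with the nucleon emitted
along $z$ in the $KN$ rest frame, expand the amplitude in $KN$ waves of all spins and
parities. The nucleon spin projection equals $\mu$, and Eq.~(\ref{table}) applies to each
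wave. Waves of positive parity feed only $\psi_{+1/2}$, and waves of negative parity only
$\psi_{-1/2}$. Hence $\vec n=\vec n^{(+)}+\vec n^{(-)}$ exactly, with no interference term.
A background with the parity of the resonance is simply part of $\vec n^{(P)}$. By
Eq.~(\ref{stab}), a background of the opposite parity leaves $N$ unchanged as long as
$|\vec n^{(-P)}|<|\vec n^{(P)}|$ on $\Sph$.

Equation (\ref{stab}) covers measurement errors and a finite acceptance as well. Near the
transverse plane, Eqs.~(\ref{charge}) and (\ref{inv}) make the allowed $\psi_\mu$ even and
the forbidden one odd in $(p_z,q_z)$. For smooth amplitudes, the change of $\vec n$ is
therefore of second order in the longitudinal momenta.

Finitely many bins suffice. Triangulate $\Sph$, and suppose that for each triangle some open
hemisphere contains both the true $\hat n$ on that triangle and the directions measured at
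its vertices. The linear interpolation of the data stays in that hemisphere, so it can be
deformed into $\hat n$ without vanishing. Then $N$ is exactly the sum of the signed solid
angles of the measured triangles, divided by $4\pi$ \cite{BL}.

Note that symmetry alone cannot exclude structure narrower than the bins, so an experiment
must resolve the variation of $\hat n$. Transverse events are also a small part of the phase
space, and we make no estimate of counting rates. Very close to threshold, the tests of
Refs.~\cite{RT,Ha2} remain simpler.

The evidence for the $\Theta^+$ in $pp$ collisions was not confirmed \cite{TOF}, but the
derivation does not rely on this particular state. It applies to $p+p\to h+Y+B$, with a
spinless meson $h$, a self-analyzing spin-$1/2$ hyperon $Y$, and a baryon $B$ that either has
spin $1/2$ or decays strongly into a nucleon and a spinless meson. One replaces $P$ by
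$-P(h)P(Y)P(B)$. In $p+p\to K^++\Lambda+N^*$ it gives the parity of the $N^*$. In
$p+p\to K^++\Lambda+p$ it extends the test of Ref.~\cite{PR} beyond threshold: a pseudoscalar
kaon implies $N=0$, and a zero of $\sigma(s\to\Lambda\!\dn)$ on $\Sph$, at every energy.

\end{document}
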